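\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vS}{\mathbf{S}}
\newcommand{\vg}{\bm{\gamma}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Ent}{\operatorname{Ent}}
\allowdisplaybreaks

\begin{document}
\title{Optimal Queue Length Scaling of the MaxWeight Algorithm\\ at Every Load in the Large-Switch Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an $n\times n$ input-queued switch with uniform Bernoulli traffic at an arbitrary fixed load $\rho<1$, scheduled by MaxWeight with uniformly random tie-breaking. The classical bound on the total queue length is of order $n^2/(1-\rho)$. The conjectured order $n/(1-\rho)$ has been proved for MaxWeight only in heavy traffic and at loads below $1/2$. We prove it at every load in the large-switch limit, with no logarithmic factor. For a switch started empty, the time-averaged expected backlog per port is at most $C_0/(1-\rho)$ as $n\to\infty$, where $C_0$ depends neither on the load nor on the horizon. The same bound holds in steady state if waiting packets are discarded at any fixed positive rate, however small. No policy achieves a smaller order. The proof represents the backlog of a port as a Poisson process with a random intensity, and deduces from the Harris inequality that backlog and idleness are negatively correlated. The steady state with no discarding, which needs an interchange of limits, is not covered.
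\end{abstract}

\section{Introduction}
An input-queued switch connects $n$ inputs to $n$ outputs and keeps one queue for each input-output pair. In a time slot, each port can handle one packet, so the packets served together must form a matching. The MaxWeight algorithm serves a matching whose queues have the largest total length. It is stable at every load $\rho=1-\epsilon<1$ \cite{TE,MAW}, and the quadratic drift argument that proves this bounds the expected total queue length by $O(n^2/\epsilon)$. Under uniform traffic, every policy needs order $n/\epsilon$. Whether MaxWeight attains the smaller order, even up to logarithmic factors, is a well-known question \cite{STZ}. By Little's law, it asks whether the delay of a packet grows with the size of the switch.

Maguluri and Srikant \cite{MS} answered the question in heavy traffic. For uniform Bernoulli arrivals they showed that $\epsilon$ times the expected total queue length tends to $n-\frac32+\frac1{2n}$ as $\epsilon\to0$. They also obtained the order $n/\epsilon$ when $\epsilon=n^{-\beta}$ with $\beta>4$. They left open the behavior away from heavy traffic, a problem that they learned of from Stolyar. At a fixed load, a linear bound is known when $\rho<1/2$, where any maximal matching achieves it \cite{Neely}. For fixed $\rho>1/2$ we know of no improvement on the quadratic bound for MaxWeight. Progress has come instead from specially designed policies \cite{NMC,SWZ,XZ}. The most recent, due to Ameen and Wang \cite{AW}, achieve $O(n\epsilon^{-1-\alpha}\log(n/\epsilon))$ for any $\alpha>0$ as $n\to\infty$ and $\epsilon\to0$. These bounds hold uniformly in time or in steady state, but none of them is linear in $n$ at a fixed load.

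In this paper we fix any load and let $n\to\infty$. Theorem~\ref{thm:main} states that the backlog per port under MaxWeight is then at most $C_0/\epsilon$, for an absolute constant $C_0$. This holds on average over any horizon $T$ for a switch started empty. It also holds in steady state when each waiting packet is discarded with probability $\delta>0$ per slot. The bounds $T$ and $1/\delta$ are trivial in these two settings, and the content of the theorem is that $C_0$ depends on neither. To our knowledge, it was not even known that the backlog per port of a large switch grows sublinearly in time. The limit $n\to\infty$ is always taken before $T\to\infty$ or $\delta\to0$. We do not prove that the limits can be interchanged, so the conjecture for the steady state with $\delta=0$ remains open.

The regime is difficult because almost every nonempty queue holds a single packet. The weights then play almost no role, and the quadratic drift gives no information. MaxWeight essentially serves a random matching of maximum size, a rule that can be unstable under nonuniform traffic \cite{KZM}. Moreover, the graph of waiting packets is what remains of a random graph after many global optimizations, and its law is not explicit.

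The proof has three parts. First, we show that all inputs assign asymptotically the same relative values to the outputs. This takes the place of state space collapse. Related statements underlie the cavity method for matchings \cite{ZM,BLS}, but we need one for exactly optimal matchings in a graph of unknown law. Second, we show that the backlog of a port is a Poisson process whose intensity is a monotone function of independent noise. The Harris inequality then says that an idle port holds no more than an average port, in every direction at once. Third, we combine this with the fact that no packet joins two idle ports, and apply a drift argument to a cubic test function.

\emph{Note on Notation:} Inputs are called rows and are denoted by $i$ and $k$. Outputs are called columns and are denoted by $j$. The letter $v$ denotes a port of either kind. Bold letters are vectors indexed by the columns, with the usual inner product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|_1$ and coordinatewise order. We write $H-v$ for the graph $H$ with all edges at $v$ removed. Monotonicity is meant in the weak sense. The letter $C$ denotes absolute constants, while $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with all other parameters fixed.

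\section{Preliminaries}
This section describes the model and collects the facts about sparse graphs and random matchings that we need.

\subsection{System Model and MaxWeight Algorithm}
Fix $\rho=1-\epsilon\in(0,1)$ and $\delta\in[0,1)$. Let $q_{ij}(t)$ be the length of queue $(i,j)$ at the start of slot $t$, with $q_{ij}(0)=0$. Three things happen in a slot, in this order.
\begin{enumerate}[nosep]
\item Among the matchings $M$ of nonempty queues that maximize $\sum_{(i,j)\in M}q_{ij}(t)$, one is chosen uniformly at random. One packet leaves each of its queues.
\item Each queue independently receives a packet with probability $\rho/n$.
\item Each packet present is independently discarded with probability $\delta$.
\end{enumerate}
The usual switch is the case $\delta=0$. A port that is not covered by the matching is \emph{idle}. Let $Q(t)=\sum_{ij}q_{ij}(t)$, and let $D_v(t)$ be the number of packets at port $v$. When $\delta>0$ the chain has a unique stationary law, and $\overline Q$ denotes the total queue length under it. The law of the process is invariant under permutations of the rows, permutations of the columns, and transposition.

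\subsection{The Graph of Waiting Packets}
Let $G(t)$ be the bipartite multigraph with one edge for each packet. A sequence of times $t=t_n$ is \emph{admissible} if $\delta>0$ or if $t_n$ is bounded. For such a sequence,
\[
\Lambda=\sup_n\sum_{s=1}^{t_n}(1-\delta)^s<\infty .
\]
Give each packet its discard time in advance, and let $\widehat G(t)\supseteq G(t)$ consist of the packets that would be present if none were ever served. A port is \emph{blank} if it is isolated in $\widehat G(t)$. A packet of $\widehat G(t)$ is \emph{new} if it arrived in slot $t-1$. The new packets all belong to $G(t)$, and they are independent of the rest of $G(t)$ and $\widehat G(t)$.

The edge multiplicities of $\widehat G(t)$ are independent. Each is a sum of independent Bernoulli variables and has mean at most $\Lambda/n$. This has the following consequences at admissible times.
\begin{enumerate}[label=(G\arabic*),nosep]
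\item\label{G1} The degree of a port, and the sum of the degrees of its neighbors, have bounded moments of all orders. In particular, the maximum degree is $o(n)$ in probability.
\item\label{G2} The expected number of pairs of parallel edges, and of cycles of any fixed length, is $O(1)$.
\item\label{G3} The rows are blank independently, each with probability at least $e^{-2\Lambda}$. So are the columns.
\item\label{G4} If $\delta>0$, the probability that a given row is blank at some time in a given interval of $T$ slots tends to $1$ as $T\to\infty$, uniformly in $n$ and in the interval.
\end{enumerate}
For \ref{G4}, take $\ell=\lfloor\sqrt T\rfloor$ disjoint blocks of $\ell$ slots. The events that no arrival to the row during a block survives to the end of that block are independent, and each has probability at least $e^{-2/\delta}$. The probability that some packet of the row outlasts a whole block is at most $\ell(1-\delta)^\ell/\delta$.

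\subsection{Random Matchings}
Let $H$ be a bipartite graph with positive edge activities $w_e$. Its \emph{Gibbs measure} gives a matching $M$ the probability $\prod_{e\in M}w_e/Z(H)$, where $Z(H)$ is the normalizing constant. The probability that $v$ is unmatched is $p_v(H)=Z(H-v)/Z(H)$.

We give a queue of length $q\ge1$ the activity $z^q$, where $z=2^{n^3}$. There are at most $(n+1)^n$ matchings, so the Gibbs measure of $G(t)$ is within $(n+1)^n/z$ of the law of the MaxWeight schedule in total variation. When the time is understood, we write $G=G(t)$, $p_v=p_v(G)$ and
\[
u=\frac1n\sum_ip_i=\frac1n\sum_jp_j .
\]
Thus $u$ is the expected fraction of idle ports given $G$, up to a negligible error.

\begin{lemma}\label{lem:HL}
For any bipartite $H$ and any vertex $v$, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $1/p_v(H)=1+\sum_{v'\sim v}w_{vv'}\,p_{v'}(H-v)$. The terms on the right are proportional to the probabilities that $v$ is unmatched, or is matched to $v'$.
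\item For $v'\ne v$, we have $p_{v'}(H-v)\le p_{v'}(H)$ if $v$ and $v'$ are on the same side, and $p_{v'}(H-v)\ge p_{v'}(H)$ otherwise.
\item $\sum_{v'\ne v}|p_{v'}(H-v)-p_{v'}(H)|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), classify the matchings by the partner of $v$. Part (b) follows from the identity of Heilmann and Lieb \cite{HL},
\[
Z(H-v)Z(H-v')-Z(H)Z(H-v-v')=\sum_P Z(H-P)^2\prod_{e\in P}(-w_e),
\]
where $P$ ranges over the paths from $v$ to $v'$, and $H-P$ has all edges at the vertices of $P$ removed. For (c), the number of unmatched rows minus the number of unmatched columns is the same for all matchings. Its mean is therefore unchanged by conditioning on $v$ being unmatched. With the signs given by (b), this says that the sum in (c) equals $1-p_v(H)$.
\end{proof}

Part (c) limits the effect of a deletion on which vertices are matched. The next lemma limits its effect on how they are matched. Let $x_v(H)$ be the law of the partner of $v$ under the Gibbs measure, with ``unmatched'' as one outcome. The lemma is proved in Appendix~\ref{app:rigid}.

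\begin{lemma}\label{lem:rigid}
Let $H=H_n$ be bipartite graphs on $2n$ vertices, with arbitrary positive activities. Suppose that the sum of the squared degrees is $O(n)$, and that there are $o(n)$ cycles of each fixed length. Fix $\theta>0$ and let $k$ be any row. Then only $o(n)$ rows $i$ of degree three have the property that $x_i(H)$ gives each of the three edges probability at least $\theta$, and $\|x_i(H)-x_i(H-k)\|_1\ge\theta$.
\end{lemma}

We also use the Harris inequality \cite{Harris}: an increasing and a decreasing function of the same independent real random variables have nonpositive covariance.

\section{Universal Lower Bound}
The standard comparison with a single-server queue, as in \cite{STZ,MS}, applies in our order of limits.

\begin{proposition}\label{prop:LB}
Under any scheduling policy, when $\delta=0$,
\[
\liminf_{T\to\infty}\ \liminf_{n\to\infty}\ \frac1{nT}\sum_{t<T}\bE\,Q(t)\ \ge\ \frac{\rho(2-\rho)}{2\epsilon}.
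\]
The same lower bound holds for $\liminf_{\delta\downarrow0}\liminf_{n\to\infty}\bE\,\overline Q/n$ under any policy with a stationary law.
\end{proposition}
\begin{proof}
From any initial state, the backlog of a row after $t$ slots stochastically dominates that of an initially empty queue with the same arrivals and discard probability, which serves a packet whenever it has one. As $n\to\infty$ and then $\delta\to0$, this queue converges in law to the chain $\phi(t+1)=(\phi(t)-1)^++A(t)$, with Poisson arrivals $A(t)$ of mean $\rho$. As $t\to\infty$, $\bE\phi(t)$ increases to the stationary mean $\rho+\rho^2/(2\epsilon)$. Fatou's lemma completes the proof.
\end{proof}

\section{Collapse to a Common Field under MaxWeight}
The \emph{field} of a graph $H$ is the vector $\vb(H)=(z\,p_j(H))_j$. Suppose that row $k$ has no parallel edges. By Lemma~\ref{lem:HL}(a), it idles with probability proportional to $1$, and serves its neighbor $j$ with probability proportional to $b_j(G-k)$. In this section we show that, on typical columns, all rows see the same field.

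The entries of a field may be huge, and only the choices that they induce matter. For positive vectors $\vb$ and $\vb'$, define
\[
d_m(\vb,\vb')=\frac1{n^m}\sum_{j_1,\dots,j_m}\left|\frac{b_{j_1}}{1+b_{j_1}+\dots+b_{j_m}}-\frac{b'_{j_1}}{1+b'_{j_1}+\dots+b'_{j_m}}\right|.
\]
We write $\vb\approx\vb'$ if $d_m(\vb,\vb')\to0$ in probability for every fixed $m$.

\begin{proposition}\label{prop:field}
Let $t$ be admissible and let $k\neq k'$ be fixed rows. If $H$ is $G(t)$ or $G(t)-k'$, then $\vb(H)\approx\vb(H-k)$.
\end{proposition}

The case $t=0$ is trivial, so let $t\geq1$. Put $\vb=\vb(H)$, $\vb'=\vb(H-k)$ and $\eta_j=\log(b'_j/b_j)$. Lemma~\ref{lem:HL}(b) gives $\eta_j\ge0$. We need the following rough bound, which is proved in Appendix~\ref{app:tight}.

\begin{lemma}\label{lem:tight}
If $j$ is a uniformly random column, then $\eta_j$ is bounded in probability.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
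Fix $\theta>0$. Call a triple of columns \emph{bad} if the probability vector proportional to $(1,b_{j_1},b_{j_2},b_{j_3})$ has its last three coordinates at least $\theta$, and is at $\ell_1$ distance at least $\theta$ from the corresponding vector for $\vb'$. Let $\Xi$ be the fraction of triples that are bad.

\begin{claim}
$\Xi\to0$ in probability.
\end{claim}
\begin{proof}
Call a row $i\ne k,k'$ a \emph{probe} if it has exactly three packets in $\widehat G(t)$ and all of them are new. This event has probability bounded away from zero. Given that $i$ is a probe, $H$ can be generated by first conditioning on $i$ being blank, and then joining $i$ to three distinct uniformly random columns. By Lemma~\ref{lem:HL}(a), the probe has the property in Lemma~\ref{lem:rigid} exactly when its triple was bad before the three edges were added. By \ref{G1}, \ref{G2}, Lemma~\ref{lem:rigid} and symmetry, this has probability $o(1)$. Hence $\bE[\Xi\mid i\text{ is blank}]\to0$. Summing over $i$, the product of $\Xi$ and the fraction of blank rows has mean $o(1)$. Now apply \ref{G3}.
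\end{proof}

Let $j_1,j_2,\dots$ be independent uniform columns, and fix $K\ge1$ and $\alpha>0$. Call two columns \emph{close} if their entries in $\vb$ are both at least $1/K$ and have ratio in $[1/K,K]$. Suppose that $j_2$ and $j_3$ are close to $j_1$. Then the last three coordinates above are at least $1/(4K^2)$. If also $|\eta_{j_1}-\eta_{j_2}|>\alpha$, the triple is bad for some $\theta=\theta(K,\alpha)$. So this event has probability $o(1)$.

The condition on $j_3$ can be dropped. For any $\beta>0$, the columns $j_1$ that are close to fewer than $\beta n$ columns contribute at most $\beta$ to the probability that $j_2$ is close to $j_1$. For the other $j_1$, the condition on $j_3$ holds with conditional probability at least $\beta$. Therefore
\begin{equation}\label{eq:close}
\bP\big(j_1,j_2\text{ are close and }|\eta_{j_1}-\eta_{j_2}|>\alpha\big)\to0 .
\end{equation}
Similarly, if three columns all satisfy $b_j\in[1/K,K]$ and $\eta_j>\alpha$, then all four coordinates are at least $1/(4K^2)$, and the triple is bad for small $\theta$. Therefore
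\begin{equation}\label{eq:zero}
\bP\big(b_{j_1}\in[1/K,K]\text{ and }\eta_{j_1}>\alpha\big)\to0 .
\end{equation}

Represent idling by an index $0$, with $b_0=b_0'=1$ and $\eta_0=0$. Let $j^*$ maximize $b_j$ over the list $0,j_1,\dots,j_m$. By \eqref{eq:close} and \eqref{eq:zero}, with probability tending to one, every $j$ in the list with $b_j\ge b_{j^*}/K$ satisfies $|\eta_j-\eta_{j^*}|\le\alpha$. Any other $j$ in the list is chosen with probability at most $1/K$ under $\vb$, and at most $e^{\eta_j}/K$ under $\vb'$. Let $n\to\infty$, then $\alpha\to0$, and then $K\to\infty$, using Lemma~\ref{lem:tight}. This gives $\bE\,d_m(\vb,\vb')\to0$.
\end{proof}

\section{Negative Correlation between Backlog and Idleness}
We now follow a single row in its field, and use Proposition~\ref{prop:field} to compare it with the other rows.

\subsection{A Monotone Map}
For a positive vector $\vb$, a vector $\vg\ge0$ and a number $e\ge0$, define
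\begin{equation}\label{eq:Psi}
\Psi_{\vb}(\vg,e)=\big(\gamma_j\exp(-\tau b_j)\big)_j,
\quad\text{where $\tau\geq0$ solves}\quad
\tau+\sum_j\gamma_j\big(1-\exp(-\tau b_j)\big)=e .
\end{equation}
Write $\vS\sim\mathrm{Poi}(\vg)$ if the $S_j$ are independent Poisson variables with means $\gamma_j$. For such $\vS$, put $\pi_{\vb}(\vg)=\bE[1/(1+\langle\vS,\vb\rangle)]$.

\begin{lemma}\label{lem:map}
\begin{enumerate}[label=(\alph*),nosep]
\item $\Psi_{\vb}$ is increasing in $\vg$ and decreasing in $e$, and $\pi_{\vb}$ is decreasing. Both are $1$-Lipschitz in each argument, for the $\ell_1$ norm.
\item Let $\vb\approx\vb'$ and $\vg\in[0,\Lambda/n]^n$. Given these vectors, let $\vS\sim\mathrm{Poi}(\vg)$ and $X\sim\mathrm{Exp}(1)$ be independent. Put $\tau=X/(1+\langle\vS,\vb\rangle)$ and $\tau'=X/(1+\langle\vS,\vb'\rangle)$. Then
\[
|\tau-\tau'|+\frac1n\sum_j\big|\exp(-\tau b_j)-\exp(-\tau'b'_j)\big|\to0\quad\text{in probability.}
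\]
\item If $\vb\approx\vb'$, then $\|\Psi_{\vb}(\vg,e)-\Psi_{\vb'}(\vg,e)\|_1$ and $\pi_{\vb}(\vg)-\pi_{\vb'}(\vg)$ tend to zero in probability, uniformly over $\vg\in[0,\Lambda/n]^n$ and bounded $e$.
\end{enumerate}
\end{lemma}

The meaning of $\Psi$ comes from a race of exponential clocks. Latent variables of this kind are also used for normalized random measures \cite{JLP}. Let $\vS\sim\mathrm{Poi}(\vg)$. Give each of the $S_j$ packets in column $j$ a clock of rate $b_j$, and add a Poisson clock of rate $1$ for idling. The first ring occurs at time $\tau=X/(1+\langle\vS,\vb\rangle)$, where $X\sim\mathrm{Exp}(1)$ is independent of $\vS$ and of the winner. All the rings together form a Poisson process, and its cumulative intensity at time $\tau$ is the left side of the equation in \eqref{eq:Psi}. Call this number $E$. The Poisson property gives the following.
\begin{equation}\label{eq:race}
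\text{$E\sim\mathrm{Exp}(1)$, and given $E$ and the winner, the losing packets have law $\mathrm{Poi}(\Psi_{\vb}(\vg,E))$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:map}]
(a) The solution $\tau$ is decreasing in $\vg$ and increasing in $e$, which gives the monotonicity of $\Psi_{\vb}$. Since $\|\Psi_{\vb}(\vg,e)\|_1=\|\vg\|_1-e+\tau$, the Lipschitz bounds follow for ordered arguments. For general $\vg$ and $\vg'$, compare both with their coordinatewise minimum. The claims about $\pi_{\vb}$ follow from the monotone coupling of Poisson variables.

By passing to subsequences, it is enough to prove (b) and (c) for deterministic sequences $\vb,\vb',\vg$.

(b) The total $\|\vS\|_1$ has mean at most $\Lambda$. On the event that it equals $m$, the law of $\vS$ is at most $\Lambda^m$ times the law of $m$ independent uniform columns. Since $d_m\to0$, the probabilities that a given packet wins under $\vb$ and under $\vb'$ differ by $o(1)$. Subtracting their sums from $1$ shows that
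\begin{equation}\label{eq:idleclose}
\frac1{1+\langle\vS,\vb\rangle}-\frac1{1+\langle\vS,\vb'\rangle}\to0\quad\text{in probability,}
\end{equation}
and so $\tau-\tau'\to0$. For a uniform column $j$, let $y=b_j/(1+\langle\vS,\vb\rangle+b_j)$, and define $y'$ likewise. Then $y-y'\to0$ because $d_{m+1}\to0$. Finally, $\exp(-\tau b_j)=\exp(-Xy/(1-y))$ is uniformly continuous in $y\in[0,1)$ for each $X>0$.

(c) The claim about $\pi$ follows from \eqref{eq:idleclose}. Let $E$ and $E'$ be the cumulative intensities at $\tau$ and $\tau'$. By (b), $E-E'\to0$ and $\|\Psi_{\vb}(\vg,E)-\Psi_{\vb'}(\vg,E')\|_1\to0$. By (a), we may replace $E'$ by $E$. So the $2$-Lipschitz function $e\mapsto\|\Psi_{\vb}(\vg,e)-\Psi_{\vb'}(\vg,e)\|_1$ tends to zero in $\mathrm{Exp}(1)$ measure, and hence uniformly on bounded sets. The sequence $\vg$ was arbitrary, which gives uniformity in $\vg$.
\end{proof}

\subsection{Poisson Representation of a Row}
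Fix an admissible $t$ and an integer $T$. If $\delta=0$, take $T\ge\sup_nt_n$. Put $t_-=(t-2T)^+$ and $t_0=(t-T)^+$. By passing to subsequences, we may assume that $t-t_-$ does not depend on $n$. All times $s$ below lie in $[t_-,t]$.

For each row $k$, let $\vq_k(s)$ be its vector of queue lengths, and let $\vb^k(s)=\vb(G(s)-k)$. Let $\zeta_k$ be the first time $s\ge t_-$ at which the row is empty. Let the variables $X_k(s)\sim\mathrm{Exp}(1)$ be independent of each other and of the switch. For $s\le\zeta_k$ put $\vg^k(s)=0$, and for $s<\zeta_k$ put $E_k(s)=X_k(s)$. For $s\ge\zeta_k$, define
\begin{align}
\tau_k(s)&=\frac{X_k(s)}{1+\langle\vq_k(s),\vb^k(s)\rangle},\qquad
E_k(s)=\tau_k(s)+\sum_j\gamma^k_j(s)\big(1-\exp(-\tau_k(s)b^k_j(s))\big),\label{eq:E}\\
\vg^k(s+1)&=(1-\delta)\Big(\Psi_{\vb^k(s)}\big(\vg^k(s),E_k(s)\big)+\frac\rho n\mathbf 1\Big).\label{eq:gamma}
\end{align}
All entries of $\vg^k(s)$ are at most $\Lambda/n$.

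To obtain exact statements, fix two rows $k,k'$ and consider a \emph{modified switch}. From time $t_-$ on, these two rows receive Poisson arrivals of mean $\rho/n$ per queue, their queues have activity $zq$ in place of $z^q$, and the schedule is drawn from the Gibbs measure. In each slot, the arrivals can be coupled with failure probability $O(1/n)$, and the two rows have parallel edges with probability $O(1/n)$. So the original and modified switches agree up to time $t$ with probability $1-o(1)$. We pass between them freely when taking limits in probability, or expectations of uniformly integrable variables.

Let $\cF^k_s$ be generated by the following: the other rows up to time $s$ and all of their variables $X$, row $k$ up to time $\min(s,\zeta_k)$, and the schedules and the variables $E_k$ before time $s$. Both $\vb^k(s)$ and $\vg^k(s)$ are $\cF^k_s$-measurable.

\begin{lemma}\label{lem:cox}
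In the modified switch, given $\cF^k_s$, we have $E_k(s)\sim\mathrm{Exp}(1)$. On the event $\{\zeta_k\le s\}$, we also have $\vq_k(s)\sim\mathrm{Poi}(\vg^k(s))$.
\end{lemma}
\begin{proof}
We use induction on $s$. For $s<\zeta_k$ the claim is immediate, and at time $\zeta_k$ the row has law $\mathrm{Poi}(0)$. Suppose that it has law $\mathrm{Poi}(\vg^k(s))$ given $\cF^k_s$. By Lemma~\ref{lem:HL}(a), the action of row $k$ and the time $\tau_k(s)$ are distributed as the winner and the first ring of the race. So \eqref{eq:race} gives the law of $E_k(s)$ and of the unserved packets.

Given the action of row $k$, the rest of the schedule is Gibbs on $G(s)-k$, with the served column removed if there is one. This law does not depend on the contents of row $k$. Hence the rest of the schedule and the next state of the other rows reveal nothing more about row $k$. Poisson arrivals and independent discards now give \eqref{eq:gamma}.
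\end{proof}

Let $E_k=(E_k(s))_{t_0\le s<t}$, and let $\nu$ be the law of $t-t_0$ independent $\mathrm{Exp}(1)$ variables.

\begin{lemma}\label{lem:LLN}
The empirical measure of $E_1,\dots,E_n$ converges weakly to $\nu$, in probability.
\end{lemma}
\begin{proof}
By exchangeability and Chebyshev's inequality, it suffices to show that $(E_k,E_{k'})$ converges in law to $\nu\otimes\nu$. Define $\widetilde E_{k'}$ by \eqref{eq:E} and \eqref{eq:gamma} for row $k'$, but with the field $\vb(G(s)-k-k')$. Then $\widetilde E_{k'}(s)$ is $\cF^k_s$-measurable. This field and $\vb^{k'}(s)$ are both $\cF^{k'}_s$-measurable, and Proposition~\ref{prop:field} relates them by $\approx$. So Lemma~\ref{lem:cox} allows us to apply Lemma~\ref{lem:map}(b) in each slot, and induction gives $\widetilde E_{k'}(s)-E_{k'}(s)\to0$ in probability.

By Lemma~\ref{lem:cox}, $E_k(s)$ is therefore asymptotically independent of the collection formed by $E_k$ before time $s$ and $E_{k'}$ up to time $s$. The same holds with the two rows exchanged. Induction on $s$ completes the proof.
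\end{proof}

\subsection{The Correlation Inequality}
A \emph{weight rule} assigns a number $\omega_j(H)\ge0$ to each graph $H$ and column $j$, in a way that does not depend on the labels of the rows. It is \emph{stable} if $\frac1n\sum_j|\omega_j(G)-\omega_j(G-k)|\to0$ in probability.

\begin{proposition}\label{prop:corr}
Let $t$ be admissible, let $\omega$ be a stable weight rule, and let $a\in\{0,1\}$. Put
\[
F_k=D_k^{\,a}\sum_jq_{kj}\,\omega_j(G-k),
\]
and suppose that $\bE F_k^2=O(1)$. Then $\bE[F_k\,p_k]\le\bE[F_k\,u]+o(1)$. The same holds with rows and columns exchanged.
\end{proposition}
\begin{proof}
Replacing $\omega$ by $\min(\omega,K)$ changes each side by at most $\bE F_k^2/K$. So assume that $\omega$ is bounded. We write $\simeq$ and $\lesssim$ for relations that hold up to an error that vanishes in $L^1$ when $n\to\infty$ and then $T\to\infty$.

For $e=(e_s)_{t_0\le s<t}$, let $\bm\Gamma(e)$ be the result at time $t$ of running \eqref{eq:gamma} from the value $0$ at time $t_0$, with noise $e$ and with the common fields $\vb(G(s))$. Define the random functions
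\[
f(e)=\big(1+\|\bm\Gamma(e)\|_1\big)^a\sum_j\Gamma_j(e)\,\omega_j(G),\qquad g(e)=\pi_{\vb(G)}(\bm\Gamma(e)).
\]
They do not depend on the labels of the rows. By Lemma~\ref{lem:map}(a), they are bounded and Lipschitz, with constants independent of $n$ and $T$. Moreover, $f$ is decreasing and $g$ is increasing.

Define $f_k$ and $g_k$ in the same way from the graphs $G(s)-k$. These functions are $\cF^k_t$-measurable. By Proposition~\ref{prop:field}, Lemma~\ref{lem:map} and stability, $f_k-f$ and $g_k-g$ tend to zero in probability, uniformly on bounded sets.

If $t_0=0$, the intensity used in $f_k(E_k)$ and $g_k(E_k)$ is exactly $\vg^k(t)$. Otherwise $\delta>0$, and Lemma~\ref{lem:map}(a) shows that the two intensities differ by at most $\Lambda(1-\delta)^T$ in $\ell_1$ on the event $\{\zeta_k\le t_0\}$. This event is certain if $t_-=0$, and otherwise has probability tending to one by \ref{G4}. Lemma~\ref{lem:cox} therefore gives
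\begin{equation}\label{eq:cond}
\bE[F_k\mid\cF^k_t]\simeq f(E_k),\qquad \bE[p_k\mid\cF^k_t]\simeq g(E_k).
\end{equation}
By exchangeability and Lemma~\ref{lem:LLN}, any uniformly bounded and uniformly Lipschitz random function $h$ that does not depend on the labels of the rows satisfies
\begin{equation}\label{eq:avg}
\bE\,h(E_k)=\bE\,\frac1n\sum_ih(E_i)\simeq\bE\int h\,d\nu .
\end{equation}

We now use the Harris inequality twice. Given $\cF^k_t$, and on the event $\{\zeta_k\le t\}$, the entries of row $k$ are independent. The variable $F_k$ is increasing in them, and $p_k=1/(1+\langle\vq_k,\vb^k\rangle)$ is decreasing. Also, $\nu$ is a product measure. Writing $\bar f=\int f\,d\nu$, we get
\[
\bE[F_kp_k]\lesssim\bE[f(E_k)g(E_k)]\simeq\bE\int fg\,d\nu\le\bE\Big[\bar f\int g\,d\nu\Big].
\]
Both $\bar f$ and $u$ are within $o(1)$ of $\cF^k_t$-measurable variables. For $\bar f$, use $f_k$. For $u$, use Lemma~\ref{lem:HL}(c). So \eqref{eq:cond}, \eqref{eq:avg} and exchangeability give
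\[
\bE\Big[\bar f\int g\,d\nu\Big]\simeq\bE[\bar f\,g(E_k)]\simeq\bE[\bar f\,p_k]=\bE[\bar f\,u]\simeq\bE[f(E_k)\,u]\simeq\bE[F_k\,u].
\]
Neither $\bE[F_kp_k]$ nor $\bE[F_ku]$ depends on $T$, so the proposition follows.
\end{proof}

\section{Order-Optimal Upper Bound under MaxWeight}
Let $\av(\cdot)$ denote the average over all $2n$ ports, and put
\[
m_r=\av(D^r),\qquad\sigma^2=m_2-m_1^2 .
\]
Thus $m_1=Q/n$ and $\av(p)=u$. With $\omega\equiv1$, Proposition~\ref{prop:corr} gives $\bE\av(D^2p)\le\bE[um_2]+o(1)$. In the long run $u$ is close to $\epsilon$ on average, so this only says that ports with a large backlog do not drift upward. A factor smaller than one is needed, and the next proposition provides it.

\begin{proposition}\label{prop:half}
At admissible times, $\ \bE\av(D^2p)\le\frac12\bE[u\,m_2]+\bE\,m_1+o(1)$.
\end{proposition}
\begin{proof}
Fix $\theta>0$ and let $\chi(p)=\min(1,p/\theta)$. Define
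\[
\omega_j(H)=\sum_iq_{ij}(H)\,\chi(p_i(H)),
\]
where $q_{ij}(H)$ is the multiplicity of $(i,j)$ in $H$. This is a smoothed count of the packets of column $j$ whose row may be idle. We will charge the idleness of the rows to these packets, and the idleness of the columns to the remaining packets.

\emph{Rows.} Let $k$ be a row such that neither it nor any of its neighbors has parallel edges. Put $b_j=b_j(G-k)$. Lemma~\ref{lem:HL}(a) gives $p_k\sum_{j\sim k}b_j\le1$, so by the Cauchy--Schwarz inequality,
\[
D_k^2\,p_k\le\sum_{j\sim k}\frac1{b_j}.
\]
Applying parts (a) and (c) of that lemma to column $j$ in $G-k$, we get
\[
\frac1{b_j}=\frac1z+\sum_{i\ne k}q_{ij}\,p_i(G-k-j)\le2+\sum_{i\ne k}q_{ij}\,p_i(G-k).
\]
The ratios $p_i(G-k)/p_i$ and $p_k(G-i)/p_k$ are equal, and they are at most $1$ by part (b). Since $\chi$ is concave and $\chi(0)=0$, it follows that $\chi(p_k)\,p_i(G-k)\le p_i\,\chi(p_k(G-i))$. Therefore
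\[
D_k^2\,p_k\,\chi(p_k)\le2D_k+\sum_{i\neq k}p_i\sum_jq_{ij}\,q_{kj}\,\chi(p_k(G-i)).
\]
We sum over $k$ and use $p\le p\chi(p)+\theta$. By \ref{G1} and \ref{G2}, the excluded rows contribute $o(n)$ in expectation. Hence
\[
\bE\sum_kD_k^2p_k\le2\,\bE Q+\bE\sum_ip_i\sum_jq_{ij}\,\omega_j(G-i)+\theta\,\bE\sum_kD_k^2+o(n).
\]
The rule $\omega$ is stable, because Lemma~\ref{lem:HL}(c) gives $\sum_j|\omega_j(G)-\omega_j(G-i)|\le(1+1/\theta)\max_vD_v$. We apply Proposition~\ref{prop:corr} with $a=0$, the moment condition being \ref{G1}. Since $\omega_j(G-i)\le\omega_j(G)$ by Lemma~\ref{lem:HL}(b), we obtain
\begin{equation}\label{eq:rows}
\bE\sum_kD_k^2p_k\le\bE\Big[u\sum_jD_j\,\omega_j(G)\Big]+2\,\bE Q+\theta\,\bE\sum_kD_k^2+o(n).
\end{equation}

\emph{Columns.} Let $F_j=D_j\sum_iq_{ij}\big(1-\chi(p_i(G-j))\big)$. Lemma~\ref{lem:HL}(a) gives $p_j\,p_i(G-j)\le1/z$ whenever $q_{ij}>0$. In words, no packet joins two idle ports. Hence $D_j^2p_j\le F_jp_j+D_j^2/(\theta z)$. The row weights $1-\chi(p_i(H))$ are stable by Lemma~\ref{lem:HL}(c), and $F_j\le D_j(D_j-\omega_j(G))$ by Lemma~\ref{lem:HL}(b). So Proposition~\ref{prop:corr} for columns, with $a=1$, gives
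\begin{equation}\label{eq:cols}
\bE\sum_jD_j^2p_j\le\bE\Big[u\sum_jD_j\big(D_j-\omega_j(G)\big)\Big]+o(n).
\end{equation}

When \eqref{eq:rows} and \eqref{eq:cols} are added, the terms containing $\omega$ cancel. By transposition symmetry, $\bE[u\sum_jD_j^2]=n\,\bE[um_2]$. Divide by $2n$, let $n\to\infty$, and then let $\theta\to0$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following hold for every load $\rho\in(0,1)$, under uniform Bernoulli traffic and MaxWeight with uniformly random tie-breaking.
\begin{enumerate}[label=(\alph*)]
\item If $\delta=0$, then
\[
\sup_{T\ge1}\ \limsup_{n\to\infty}\ \frac1{nT}\sum_{t<T}\bE\,Q(t)\le\frac{C_0}{1-\rho}.
\]
\item In steady state,
\[
\sup_{0<\delta<1}\ \limsup_{n\to\infty}\ \frac{\bE\,\overline Q}{n}\le\frac{C_0}{1-\rho}.
\]
\end{enumerate}
In the same two senses, the mean square backlog of a port is at most $C_0^2/(1-\rho)^2$.
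\end{theorem}
\begin{proof}
We use the test function
\[
V(D)=\tfrac13m_3+W(m_1,\sigma),\qquad
W(m,\sigma)=\tfrac34\big((\sigma-\tfrac m3)^+\big)^3-\tfrac14m^3 .
\]
It is homogeneous of degree three, and $V\ge m_3/12\ge m_2^{3/2}/12$ for $D\geq0$. We have
\[
W_m=-\tfrac34\Big[m^2+\big((\sigma-\tfrac m3)^+\big)^2\Big].
\]
The bracket is at most $m^2+\sigma^2$. It is also at least $\frac23(m^2+\sigma^2)$. This is clear when $\sigma\le m/3$, and otherwise the difference is $\frac13(\sigma-m)^2+\frac19m^2$. Hence
\begin{equation}\label{eq:Wm}
-\tfrac34m_2\le W_m\le-\tfrac12m_2 .
\end{equation}
Let $\kappa=W_\sigma/\sigma=\frac94((\sigma-\frac{m_1}3)^+)^2/\sigma$, with $\kappa=0$ when $\sigma=0$. This is a Lipschitz function of $(m_1,\sigma)$, and $0\le\kappa\le\frac94\sigma$.

Suppose that we add to a fixed vector $D\ge0$ a random vector $Y$ with mean $y$. Both $m_1$ and $\sigma$ change by at most $\av(Y^2)^{1/2}$, and
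\[
\sigma\,\Delta\sigma\le\tfrac12\Delta(\sigma^2)\le\av\big((D-m_1)Y\big)+\tfrac12\av(Y^2).
\]
The second derivatives of $W$ are at most $C(|m|+\sigma)$ in absolute value. So Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\begin{split}
\bE V(D+Y)-V(D)\le{}&\av(D^2y)+W_m\av(y)+\kappa\av\big((D-m_1)y\big)\\
&+C\,\bE\av\big((D+\sqrt{m_2})Y^2+|Y|^3\big).
\end{split}
\end{equation}

Let $t$ be admissible. We first apply \eqref{eq:taylor} to service and arrivals, given $G(t)$. Here $Y_v$ is the number of arrivals at $v$, minus one if $v$ is served. So $\bE Y_v^2$ and $\bE|Y_v|^3$ are at most $C$, and $y_v=p_v-\epsilon$ up to an error of at most $(n+1)^n/z$. Writing $D'=D+Y$, we get
\[
\bE V(D')-\bE V(D)\le\mathcal T_1+\mathcal T_2+\mathcal T_3+C\,\bE(1+\sqrt{m_2})+o(1),
\]
where
\[
\mathcal T_1=-\epsilon\,\bE[m_2+W_m],\qquad
\mathcal T_2=\bE\big[\av(D^2p)+uW_m\big],\qquad
\mathcal T_3=\bE\big[\kappa\av\big(D(p-u)\big)\big].
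\]
By \eqref{eq:Wm}, $\mathcal T_1\le-\frac\epsilon4\bE m_2$. By \eqref{eq:Wm} and Proposition~\ref{prop:half}, $\mathcal T_2\le\bE m_1+o(1)$. Removing the edges at a port $v$ changes $m_1$, $\sigma$ and $\kappa$ by at most $CD_v/\sqrt n$. So the rule that gives every column the weight $\kappa$ is stable, and likewise for rows. Proposition~\ref{prop:corr} with $a=0$ then gives $\mathcal T_3\le o(1)$.

Next consider the discards. Given $D'$, we have $D(t+1)=(1-\delta)D'+Y'$, where each $Y'_v$ is a centered binomial variable. Its variance is at most $\delta D'_v$, and $\bE|Y_v'|^3\le C(1+\delta D_v'^2)$. Apply \eqref{eq:taylor} at the point $(1-\delta)D'$, with $y=0$. Writing $m_2'=\av(D'^2)$, we get
\[
\bE[V(D(t+1))\mid D']\le(1-\delta)^3V(D')+C(1+\delta m_2')\le V(D')+C,
\]
where the last step uses $V(D')\ge(m_2')^{3/2}/12$.

Combining the two steps and using $\sqrt{m_2}\le\alpha m_2+1/\alpha$ with $\alpha$ a small multiple of $\epsilon$, we obtain
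\begin{equation}\label{eq:drift}
\bE V(D(t+1))-\bE V(D(t))\le-\frac\epsilon8\,\bE\,m_2(t)+\frac C\epsilon+o(1).
\end{equation}
This holds along every admissible sequence. So the $o(1)$ term is uniform over $t<T$ when $\delta=0$, and over all $t$ when $\delta>0$. Since $V(D(0))=0$ and $V\ge0$, summing \eqref{eq:drift} gives
\[
\frac1T\sum_{t<T}\bE\,m_2(t)\le\frac{8C}{\epsilon^2}+o(1).
\]
Part (a) follows because $Q/n\le\sqrt{m_2}$. For part (b), first let $T\to\infty$ with $n$ fixed and use Fatou's lemma.
\end{proof}

The test function was chosen as follows. Proposition~\ref{prop:half} controls $\av(D^2p)$, which suggests the third moment $m_3$. Its drift still contains $\frac12um_2$, and we have no bound on $u$ in any particular slot. As in \cite{MS}, we subtract a function of the total queue length. The drift of $m_1$ is $u-\epsilon$, so this exchanges $u$ for $\epsilon$. The two inequalities in \eqref{eq:Wm} say that we subtract enough to cancel $u$, but not so much that the negative drift is lost. Finally, $W$ is increasing in $\sigma$, because Proposition~\ref{prop:corr} shows that idleness can only reduce the spread of the backlogs.

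For $\rho\geq1/2$, Theorem~\ref{thm:main} and Proposition~\ref{prop:LB} differ by an absolute constant factor. The horizon and the discard probability can also be allowed to vary with $n$.

\begin{corollary}
For each $\rho\in(0,1)$ there are sequences $T_n\to\infty$ and $\delta_n\to0$ with the following properties. For large $n$, the switch without discards has average expected backlog at most $2C_0n/(1-\rho)$ over its first $T_n$ slots. The switch with discard probability $\delta_n$ satisfies the same bound in steady state, and the fraction of packets that it loses tends to zero.
\end{corollary}
\begin{proof}
A diagonal argument gives the two sequences. In steady state, the mean number of discards per slot is $\frac{\delta}{1-\delta}\bE\overline Q$, while the mean number of arrivals is $\rho n$.
\end{proof}

\begin{remark}
The proofs use only that the weight of a nonempty queue is a positive integer depending on its length, and that a single packet has weight $1$. So Theorem~\ref{thm:main} also holds for maximum size matching with uniformly random tie-breaking.
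\end{remark}

\section{Conclusion}
We have shown that, in the large-switch limit under uniform traffic, MaxWeight keeps $O(1/(1-\rho))$ packets per port at every load, which is the best possible order. Several questions remain.
\begin{itemize}
\item The steady state with $\delta=0$ is not covered. Our argument uses the sparsity of the graph of waiting packets. It does not exclude long-lived states with a superlinear backlog, reached only after a time that grows with $n$.
\item We have no rate of convergence in Proposition~\ref{prop:field}. A polynomial rate would be a first step toward loads $1-n^{-\beta}$ with small $\beta$.
\item We have not optimized $C_0$. When $\epsilon\to0$ before $n\to\infty$, MaxWeight exceeds the universal lower bound by a factor of two \cite{MS}. It would be interesting to know whether this factor disappears in the opposite order of limits.
\item Uniform traffic and random tie-breaking are both used in an essential way. We do not know what happens at a fixed load without them.
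\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}
For a fractional matching $x$, put $x_{v0}=1-\sum_{e\ni v}x_e$, and let $x_v$ be the probability vector $(x_{v0},(x_e)_{e\ni v})$. Let $\varphi(a)=-a\log a+(1-a)\log(1-a)$. The \emph{Bethe entropy} of $x$ is
\[
B(x)=\sum_e\varphi(x_e)-\sum_vx_{v0}\log x_{v0}.
\]
We use the following known inequality. For every bipartite graph with positive activities and every fractional matching $x$,
\begin{equation}\label{eq:bethe}
\log Z\ge B(x)+\sum_ex_e\log w_e .
\end{equation}
This is the lower bound of Straszak and Vishnoi \cite{SV} for bipartite factor graphs with real stable local polynomials. Here the local polynomials are affine with positive coefficients, and so are real stable. The bound extends the Schrijver--Gurvits inequality \cite{Gurvits}; see also \cite{Lelarge}. Let $x^\mu$ denote the edge marginals of a law $\mu$ on matchings, and $\Ent(\mu)$ its entropy. A Gibbs measure satisfies $\log Z=\Ent(\mu)+\sum_ex_e^\mu\log w_e$, so \eqref{eq:bethe} gives
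\begin{equation}\label{eq:entlow}
\Ent(\mu)\ge B(x^\mu)\quad\text{for every Gibbs measure }\mu .
\end{equation}
We need an approximate converse that involves no activities. Its proof uses the correlation decay argument of \cite{BGKNT}, as do the related results in \cite{BLS,Lelarge}.

\begin{claim}\label{cl:upper}
Under the hypotheses of the lemma, $\Ent(\mu)\le B(x^\mu)+o(n)$, uniformly over all laws $\mu$ on the matchings of $H$.
\end{claim}
\begin{proof}
Only $O(n/\Delta)$ edges meet a vertex of degree larger than $\Delta$. Ignoring them changes $\Ent$ and $B$ by $O(n/\Delta)$. So we may assume that all degrees are at most a fixed $\Delta$.

Let $x=x^\mu$, fix $\alpha\in(0,1)$, and put $y_e=(1-\alpha)x_e+\alpha/(2\Delta)$. Then $y_{v0}\ge\alpha/2$. For $e=(i,j)$, define new activities
\[
w_e=\frac{y_e(1-y_e)}{y_{i0}\,y_{j0}}\in\Big[\frac{\alpha^2}{4\Delta},\frac1{\alpha^2}\Big].
\]
The Gibbs variational principle gives $\Ent(\mu)\le\log Z(w)-\sum_ex_e\log w_e$. We will show that
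\begin{equation}\label{eq:ZB}
\log Z(w)=B(y)+\sum_ey_e\log w_e+o(n).
\end{equation}
Since $|x_e-y_e|\le\alpha$, the claim then follows by letting $\alpha\to0$.

For $r\in(0,1]$, consider the equations
\begin{equation}\label{eq:BP}
c_{v\to v'}=\Big(1+r\sum_{v''\sim v,\ v''\ne v'}w_{vv''}\,c_{v''\to v}\Big)^{-1}
\end{equation}
on the directed edges. On $(0,1]$, the right side is a contraction in the supremum norm of $\log c$, with factor $\lambda=\Delta/(\Delta+\alpha^2)<1$. So there is a unique solution, and it is smooth in $r$. Define $y(r)$ by $y_e(r)/(1-y_e(r))=rw_e\,c_{i\to j}\,c_{j\to i}$. For $e=(i,j)$, substitution in \eqref{eq:BP} gives
\[
y_e(r)=rw_e\,c_{j\to i}\,y_{i0}(r),\qquad 1-y_e(r)=y_{j0}(r)/c_{j\to i}.
\]
Hence $y_e(r)(1-y_e(r))=rw_e\,y_{i0}(r)y_{j0}(r)$. This says that $y(r)$ is a stationary point of the function $B(y)+\sum_ey_e\log(rw_e)$. At $r=1$, the values $c_{v\to v'}=y_{v0}/(1-y_{vv'})$ solve \eqref{eq:BP}, so $y(1)=y$. Differentiating in $r$, we obtain
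\[
B(y)+\sum_ey_e\log w_e=\int_0^1\sum_ey_e(r)\frac{dr}r,
\qquad
\log Z(w)=\int_0^1\sum_e\hat x_e(r)\frac{dr}r,
\]
where $\hat x(r)$ is the vector of Gibbs marginals for the activities $rw$.

For these activities, $\hat x_e/(1-\hat x_e)=rw_e\,p_i(H\setminus e)\,p_j(H-i)$, where $H\setminus e$ lacks only the edge $e$. If the ball of radius $\ell+1$ around $e$ is a tree, then $\ell$ applications of Lemma~\ref{lem:HL}(a) to these two probabilities reproduce the recursion \eqref{eq:BP}. By contraction, $|\hat x_e(r)-y_e(r)|=O(r\lambda^\ell)$. For fixed $\ell$ there are only $o(n)$ other edges, and both marginals are $O(r)$ on them. Letting $\ell\to\infty$ proves \eqref{eq:ZB}.
\end{proof}

We can write $B(x)=\frac12\sum_vJ(x_v)$, where $J(\xi)=\sum_{l\ge0}\varphi(\xi_l)+h(\xi_0)$ and $h$ is the binary entropy. The concavity in the next claim is due to Vontobel \cite{Vontobel}. We also need to know when it is strict.

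\begin{claim}\label{cl:concave}
$J$ is concave on the simplex. It is strictly concave along any segment whose midpoint has at least three positive coordinates.
\end{claim}
\begin{proof}
Since $h$ is concave, it suffices to treat $\sum_l\varphi(\xi_l)$. Let $\xi$ be an interior point of a segment with direction $d\ne0$. Then $\sum_ld_l=0$, and $d$ vanishes wherever $\xi$ does. The second derivative is $-\sum_ld_l^2/\psi(\xi_l)$, summed over the support of $\xi$, where $\psi(a)=a(1-a)/(1-2a)$ and $1/\psi(1/2)=0$.

If all $\xi_l\le1/2$, this is nonpositive. It vanishes only if two coordinates equal $1/2$, and then the others are zero. If instead $\xi_1>1/2$, say, then $\psi(\xi_1)=-\psi(1-\xi_1)$, and the Cauchy--Schwarz inequality gives
\[
d_1^2\le\sum_{l\ne1}\psi(\xi_l)\sum_{l\ne1}\frac{d_l^2}{\psi(\xi_l)}\le\psi(1-\xi_1)\sum_{l\ne1}\frac{d_l^2}{\psi(\xi_l)} .
\]
The second inequality holds because $\psi(a)/a$ is strictly increasing on $(0,1/2)$. It is strict when two of the other coordinates are positive.
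\end{proof}

We now prove the lemma. We may assume that $k$ is not isolated. Let $\mu^0$ and $\mu^1$ be the Gibbs measure of $H$ conditioned on $k$ being unmatched and matched, with marginals $x^0$ and $x^1$. Then $\mu^0$ is the Gibbs measure of $H-k$. The mixture $\bar\mu=\frac12(\mu^0+\mu^1)$ is also a Gibbs measure, obtained by multiplying the activities at $k$ by a suitable constant. By \eqref{eq:entlow} and Claim~\ref{cl:upper},
\[
B\Big(\frac{x^0+x^1}2\Big)\le\Ent(\bar\mu)=\log2+\frac{\Ent(\mu^0)+\Ent(\mu^1)}2\le\frac{B(x^0)+B(x^1)}2+o(n).
\]
So the nonnegative gaps $J\big(\frac12(x_v^0+x_v^1)\big)-\frac12\big(J(x_v^0)+J(x_v^1)\big)$ sum to $o(n)$.

Let $i$ be a row with the property in the lemma. The vector $x_i(H)$ lies on the segment between $x^0_i=x_i(H-k)$ and $x_i^1$. So this segment has length at least $\theta$, and its midpoint has three coordinates of size at least $\theta/2$. By Claim~\ref{cl:concave} and compactness, the gap at $i$ is at least a positive constant that depends only on $\theta$. Hence there are $o(n)$ such rows.\qed

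\section{Proof of Lemma~\ref{lem:tight}}\label{app:tight}
We change $H$ in many small monotone steps that leave its law almost unchanged. Let $H_0=H$. To form $H_{s+1}$ from $H_s$, choose a uniformly random blank column, and give it one new packet from an independent uniformly random row. That column then ceases to be blank. If $H=G(t)-k'$, packets added to row $k'$ are removed like the others. By \ref{G3}, blank columns are available for $\sqrt n$ steps except with exponentially small probability, and we ignore this exception.

Condition on all packets that are not new, on the set of columns that are blank or whose only packet in $\widehat G(t)$ is new, and on the new packets in the other columns. With high probability, this set has size of order $n$. Each of its columns independently holds a packet with a probability bounded away from $0$ and $1$, and the row of that packet is uniform. A step increases the binomial number of such packets by one, and preserves the conditional law given this number. Therefore
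\begin{equation}\label{eq:TV}
\max_{s\le r}\ d_{\mathrm{TV}}\big((H_s,H_{s+1}),(H_0,H_1)\big)\to0\qquad\text{if }r=o(\sqrt n).
\end{equation}
By Lemma~\ref{lem:HL}(b), a step decreases $p_i$ for every row, and increases $p_j$ for every column other than the chosen one.

\begin{claim}\label{cl:range}
Let $L\le n$ and $L/\sqrt n\to\infty$. The expected number of ports with $e^L/z\le p_v(H)<e^{-L}$ is $o(n)$.
\end{claim}
\begin{proof}
We treat the rows. For the columns, exchange the two sides in the construction above.

Let $w^*$ be the maximum weight of a matching in a graph, and let $N=Z/z^{w^*}$. If the graph has $m$ nonempty queues, then $1\le N\le2^m$. Since $m\le n^2$, for large $n$ we have $p_i\ge z^{-1/2}$ exactly when deleting row $i$ leaves $w^*$ unchanged. A step at row $i$ multiplies $Z$ by $1+zp_i$. If $p_i\ge z^{-1/2}$, it raises $w^*$ by one, and so multiplies $N$ by $p_i+1/z$. Otherwise it leaves the integer $w^*$ unchanged, and multiplies $N$ by $1+zp_i$.

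Let $[\alpha,\alpha')$ be either $[e^L/z,z^{-1/2})$ or $[z^{-1/2},e^{-L})$. Let $\mathcal R$ be the set of rows with $p_i(H)$ in this interval. Choose $r=o(\sqrt n)$ with $rL/n\to\infty$. Build subgraphs $H'_s\subseteq H_s$, starting from $H$, by accepting a step only if its row $i$ belongs to $\mathcal R$ and still has $p_i(H'_s)\ge\alpha$. For the first interval, every accepted step multiplies $N$ by at least $e^L$. For the second, every accepted step multiplies $N$ by at most $2e^{-L}$. In both cases $\log N$ stays between $0$ and $(Q+r)\log2$. So the expected number of accepted steps is $O(n/L)$.

The conditional probability of accepting the next step is $\frac1n\#\{i\in\mathcal R:p_i(H'_s)\ge\alpha\}$, which decreases with $s$. Its mean at $s=r$ is therefore $O(n/(rL))=o(1)$. Since $p_i(H_r)\le p_i(H'_r)\le p_i(H_0)$, we obtain
\[
\bE\,\#\{i:p_i(H_r)\ge\alpha\}\le\bE\,\#\{i:p_i(H_0)\ge\alpha\}-\bE|\mathcal R|+o(n).
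\]
By \eqref{eq:TV}, the two expected counts differ by $o(n)$. Hence $\bE|\mathcal R|=o(n)$.
\end{proof}

Now take any sequence $A\to\infty$ with $A\le\sqrt n$, and put $L=A^{1/3}\sqrt n$ and $r=\lceil A^{-1/3}\sqrt n\rceil$. Consider a column $j$ that has no parallel edges and is not chosen in the first $r$ steps. All but $o(n)$ columns are of this kind, in expectation. The sequence $\log p_j(H_s)$ is increasing, and by Lemma~\ref{lem:HL}(a) it lies in $[-\log(1+nz),0]$. Outside the range in Claim~\ref{cl:range}, this leaves two intervals of total length at most $3L$. So at most $3L/A+2=o(r)$ steps start outside that range and increase $\log p_j$ by $A$ or more. Averaging over $s<r$, and using Claim~\ref{cl:range} and \eqref{eq:TV}, we get
\[
\bP\big(\log p_j(H_1)-\log p_j(H_0)\ge A\big)\to0
\]
for a uniformly random column $j$. Since $A$ may grow arbitrarily slowly, $p_j(H_1)/p_j(H)$ is bounded in probability.

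Finally, let $i$ be the row used in the first step. With high probability, $i\neq k'$, row $i$ has no parallel edges, and $j$ is not the chosen column. Lemma~\ref{lem:HL}(a) then gives $zp_i(H)\ge1/(1+D_i)$, and so
\[
p_j(H_1)=\frac{p_j(H)+zp_i(H)\,p_j(H-i)}{1+zp_i(H)}\ge\frac{p_j(H-i)}{2+D_i}.
\]
By \ref{G1}, $p_j(H-i)/p_j(H)$ is bounded in probability. By exchangeability, the same is true for the fixed row $k$.\qed

\end{document}
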